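\documentclass[a4paper,oneside]{amsart}
\usepackage{amssymb,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uT}{\underline{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\arraystretch}{1.15}

\title[Fano threefolds with 2-torus action]{Fano threefolds with 2-torus action\\
{\footnotesize\rm A short proof by orders of vanishing}}
\author{Claude}
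\date{Autonomous unpublished manuscript}
\subjclass[2020]{14L30 (Primary) 14J45, 32Q20 (Secondary)}
\keywords{Fano threefold, torus action, Cox ring, Duistermaat-Heckman measure,
Futaki character, K\"ahler-Einstein metric}

\begin{document}

\begin{abstract}
S\"u\ss{} determined the Cox rings, Duistermaat-Heckman measures and Futaki
characters of eighteen Fano threefolds with 2-torus action, and decided for
most of them whether they are K\"ahler-Einstein. We give a short proof of his
theorem which assumes nothing from the theory of T-varieties. It rests on the
orders of vanishing of a few coordinates along twelve points and curves, and on
one lemma about logarithmic 3-forms.
\end{abstract}

\maketitle

\section{Introduction}
The Cox ring and the anticanonical polytope of a toric Fano manifold depend only
on the rays of its fan. The other cones are needed to see that the variety is
smooth and Fano. If this is known for another reason, they can be ignored.

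In \cite{Sue14} S\"u\ss{} studied eighteen Fano threefolds on which a
two-dimensional torus acts. He builds each of them from polyhedral subdivisions,
following \cite{AH06,AHS08}, tests smoothness and ampleness by the criteria of
\cite{LS13,PS11}, and then locates the result in the list of Mori and Mukai
\cite{MM81}. The Cox rings are obtained from \cite{HS10}, and the Futaki
characters from a calculus of formal sums of polytopes. The K\"ahler-Einstein
metrics come from \cite{Sue13}, where log canonical thresholds on a variety and
on its torus quotient are compared on a toroidal resolution.

Parts of the result have since been reached in other ways. Cox rings in Picard
rank at most two are computed in \cite{DHH15}. The automorphism groups found in
\cite{CPS19} give the torus actions and most of the non-existence statements.
The existence statements also follow from the criteria for K-stability in
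\cite{IS17}, \cite[Section~1.3]{ACC23} and \cite{Wan24}, combined with the
solution of the Yau-Tian-Donaldson conjecture.

The purpose of this note is to prove the whole theorem using only the analogue
of the rays. We take the threefolds in the form given by Mori and Mukai, as
blow-ups of six very simple varieties. Then smoothness and ampleness need no
test, and a blow-up changes our data by a single divisor. We prove the
following statement, which is \cite[Theorem~1.1]{Sue14}.

\begin{theorem}\label{thm:main}
Every Fano threefold in an unstarred family of the table below admits an
effective 2-torus action. In each of the two starred families exactly one member
does. These threefolds have the moment polytopes and Duistermaat-Heckman
measures given in Table~\ref{tab:measures}. Their Cox rings, their Futaki
characters $F(X)$ and the answers to the K\"ahler-Einstein question are as
follows.
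\begin{center}\upshape
\begin{tabular}{llcc}
\toprule
No.&Cox ring&$F(X)$&K\"ahler-Einstein\\
\midrule
$Q$&$\CC[\uT]/(T_1T_2+T_3T_4+T_5^2)$&$0$&yes\\
2.24$^*$&$\CC[\uT]/(T_1T_2^2+T_3T_4^2+T_5T_6^2)$&$0$&yes\\
2.29&$\CC[\uT]/(T_1T_2^2T_3+T_4T_5+T_6^2)$&$0$&--\\
2.30&$\CC[\uT,S_1]/(T_1T_2+T_3T_4+T_5^2)$&$(0,-2)$&no\\
2.31&$\CC[\uT]/(T_1T_2+T_3T_4+T_5T_6^2)$&$(-\frac43,-\frac43)$&no\\
2.32&$\CC[\uT]/(T_1T_2+T_3T_4+T_5T_6)$&$0$&yes\\
\midrule
3.10$^*$&$\CC[\uT]/(T_1T_2^2T_3+T_4T_5^2T_6+T_7^2)$&$0$&yes\\
3.18&$\CC[\uT,S_1]/(T_1T_2^2T_3+T_4T_5+T_6^2)$&$(0,-\frac78)$&no\\
3.19&$\CC[\uT,S_1,S_2]/(T_1T_2+T_3T_4+T_5^2)$&$0$&--\\
3.20&$\CC[\uT]/(T_1T_2+T_3T_4+T_5T_6^2T_7)$&$0$&--\\
3.21&$\CC[\uT,S_1]/(T_1T_2^2+T_3T_4^2+T_5T_6)$&$(\frac78,\frac78)$&no\\
3.22&$\CC[\uT,S_1,S_2]/(T_1T_2+T_3T_4+T_5^2)$&$(0,-\frac32)$&no\\
3.23&$\CC[\uT,S_1]/(T_1T_2+T_3T_4+T_5T_6^2)$&$(-\frac{13}{12},-\frac{53}{24})$&no\\
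3.24&$\CC[\uT,S_1]/(T_1T_2+T_3T_4+T_5T_6)$&$(\frac23,-\frac43)$&no\\
\midrule
4.4&$\CC[\uT,S_1,S_2]/(T_1T_2^2T_3+T_4T_5+T_6^2)$&$0$&--\\
4.5&$\CC[\uT,S_1,S_2]/(T_1T_2^2+T_3T_4^2+T_5T_6)$&$(\frac5{24},\frac5{24})$&no\\
4.7&$\CC[\uT,S_1,S_2]/(T_1T_2+T_3T_4+T_5T_6)$&$0$&--\\
4.8&$\CC[\uT,S_1,S_2]/(T_1T_2+T_3T_4+T_5T_6)$&$(0,-\frac{13}{12})$&no\\
\bottomrule
\end{tabular}
\end{center}
\end{theorem}

\medskip
A dash means that, as in \cite{Sue14}, nothing is asserted. These five
threefolds were later shown to be K\"ahler-Einstein in \cite{IS17}.

We quote the list of Mori and Mukai, the description of the Duistermaat-Heckman
measure by weights, equivariant Riemann-Roch, Futaki's obstruction and Tian's
criterion. Everything specific to complexity one is proved here, but several of
the ideas are known. Invariant valuations are described in \cite{Tim08}.
Propositions~\ref{prop:cox}, \ref{prop:dh} and \ref{prop:ke} are special cases
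of results in \cite{HS10}, \cite{PS11,Sue14} and \cite{Sue13}, respectively, and
the barycenter formula for the Futaki character goes back to \cite{Mab87}. Our
use of symmetry follows \cite{BS99,Sue13}. The simplification has two sources.
The data are read off from blow-ups, so that no polyhedral subdivisions occur.
And the comparison of thresholds is replaced by the remark that the relevant
pluricanonical forms are products of logarithmic forms.

Section~\ref{sec:actions} introduces the data and the lemma on logarithmic
forms. Section~\ref{sec:sections} expresses the invariants in terms of the data.
Section~\ref{sec:tables} carries out all eighteen cases. The appendix shows that
the families have no further members with 2-torus action.

\subsection*{Corrections}
We use the same coordinates on the character lattice as \cite{Sue14}. Our table
differs from the one printed there in three entries. For 3.22 that table has
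$F(X)=(0,-\frac23)$, but the worked example of \cite{Sue14}, which treats this
polytope under the label 3.23, arrives at our value. For 3.24 it has the
opposite sign in the first coordinate, while \cite[Section~5]{Sue14} agrees with
us. For 4.8 it leaves the last column open, although $F(X)\neq0$.

\section{Torus actions and their boundary divisors}\label{sec:actions}

\subsection*{Boundary divisors}
We work over $\CC$. Let $T=(\CC^*)^2$, with characters $\chi^u=\chi_1^x\chi_2^y$
for $u=(x,y)\in\ZZ^2$. On the line $Y=\{w_1+w_2+w_3=0\}\subset\PP^2$ we mark the
three points $P_j=\{w_j=0\}$, and we put
\[Y^\circ=Y\setminus\{P_1,P_2,P_3\},\qquad U=T\times Y^\circ .\]
Let $X$ be a smooth projective threefold with $T$-action which contains $U$
equivariantly as an open subset. The prime divisors in $X\setminus U$ are
invariant, and we call them \emph{boundary divisors}. Each of them defines a
linear form
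\[v_D(u)=\ord_D\chi^u .\]
If the valuation $\ord_D$ is trivial on $\CC(Y)$, we call $D$ \emph{horizontal}
and put $\mu_D=0$. Otherwise it restricts to $\mu_D\cdot\ord_P$ for a point
$P\in Y$ and an integer $\mu_D>0$, and we say that $D$ \emph{lies over} $P$.

\begin{definition}
We call $X$ \emph{trinomial} if the points with a boundary divisor lying over
them are exactly $P_1,P_2,P_3$. We then write $\cV_j$ for the set of boundary
divisors over $P_j$, and $\cH$ for the set of horizontal ones.
\end{definition}

\begin{example}[Threefold 2.29]\label{ex:229}
On the quadric $Q=\{z_1z_2+z_3z_4+z_5^2=0\}$ put $\chi_1=z_1/z_5$,
$\chi_2=z_3/z_5$ and $w=(z_1z_2:z_3z_4:z_5^2)$. This identifies the complement
of the five coordinate hyperplanes with $U$. Along the conic $\{z_1=z_2=0\}$ the
coordinates vanish to the orders $(1,1,0,0,0)$. Hence blowing up this conic adds
one boundary divisor $E$. It lies over $P_1$, with $\mu_E=2$ and $v_E=x$.
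\end{example}

\subsection*{Logarithmic forms}
A \emph{coordinate} on $Y$ is an isomorphism $z:Y\to\PP^1$. It gives a rational
3-form
\[\omega_z=\frac{d\chi_1}{\chi_1}\wedge\frac{d\chi_2}{\chi_2}\wedge\frac{dz}{z}.\]

\begin{lemma}\label{lem:log}
\begin{enumerate}
\item[(i)] On every smooth variety birational to $X$, the form $\omega_z$ has at
most simple poles.
\item[(ii)] If a boundary divisor $D$ is horizontal or lies over the zero of
$z$, then $\omega_z$ has a simple pole along $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Near a general point of a prime divisor with local equation $f$, each factor
of $\omega_z$ is a multiple of $df/f$ plus a regular form, and $df\wedge df=0$.

(ii) The Laurent polynomials in $\chi_1,\chi_2,z$ of order at least $c$ along
$D$ form a $T$-stable vector space. This space therefore contains the components
$\chi^uf(z)$ of each of its elements. Such a component has order
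$v_D(u)+\mu_D\ord_{z=0}f$. It follows that the order of a Laurent polynomial is
the least order of its monomials. Since $\ord_D$ maps onto $\ZZ$, the group of
monomials has a basis $t_1,t_2,t_3$ with orders $1,0,0$. Then $\ord_D$ is the
$t_1$-adic valuation of $\CC(t_1,t_2,t_3)$, and
$\omega_z=\pm\,dt_1\wedge dt_2\wedge dt_3/(t_1t_2t_3)$.
\end{proof}

\section{Eigensections of the torus}\label{sec:sections}
Throughout this section $X$ is a trinomial Fano threefold.

\subsection*{The Cox ring}
The group $\Pic X$ is free, and the Cox ring is the domain
$\Cox(X)=\bigoplus_{L\in\Pic X}H^0(X,L)$. Take a variable $T_D$ of degree $[D]$
for each boundary divisor $D$, and put $m_j=\prod_{D\in\cV_j}T_D^{\mu_D}$.

\begin{proposition}\label{prop:cox}
We have $\Cox(X)\cong\CC[\,T_D\,]/(m_1+m_2+m_3)$.
\end{proposition}

\begin{proof}
Let $r$ be the number of boundary divisors. The ring $\CO(U)$ is factorial, and
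its units modulo constants form a lattice of rank $4$. So the boundary divisors
generate $\Pic X$, this group has rank $r-4$, and $\Cox(X)$ has transcendence
degree $3+(r-4)=r-1$.

Send $T_D$ to a section defining $D$. The divisor of $w_i/w_j$ on $X$ is
$\divi m_i-\divi m_j$. After rescaling the sections we thus have
$(m_1:m_2:m_3)=(w_1:w_2:w_3)$, and so $m_1+m_2+m_3=0$.

Every graded piece of $\Cox(X)$ is the space of sections of an invariant
divisor. It is therefore spanned by $T$-eigenvectors, and these have invariant
zero divisors. An invariant prime divisor is either a boundary divisor or the
closure of $T\times\{P\}$ for some $P\in Y^\circ$. As no boundary divisor lies
over $P$, this closure is the zero divisor of $w_2(P)m_1-w_1(P)m_2$. Hence the
$T_D$ generate $\Cox(X)$.

The polynomial $m_1+m_2+m_3$ is irreducible, by Eisenstein's criterion for a
variable of $m_1$ and a prime factor of the squarefree polynomial $m_2+m_3$. So
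we have a surjection between two domains of dimension $r-1$, and it must be an
isomorphism.
\end{proof}

\subsection*{The moment polytope and its measure}
Let $\theta=\chi_1\partial_{\chi_1}\wedge\chi_2\partial_{\chi_2}$. Restricting to
$U$, we see that every $T$-eigenvector in $H^0(X,-kK_X)$ has the form
\[s=\chi^u\,\theta^k\,\tau ,\]
where $\tau$ is a rational section of $-kK_Y$ which is regular on $Y^\circ$. We
call $u$ the \emph{character} of $s$, and write $d_k(u)$ for the dimension of
the corresponding eigenspace. The \emph{Duistermaat-Heckman measure} of $-K_X$
is the weak limit of $k^{-3}\sum_ud_k(u)\,\delta_{u/k}$ for $k\to\infty$, and
the \emph{moment polytope} is its support. See \cite{BP90} for the agreement
with the symplectic definitions. Put
\begin{gather*}
\psi_j=\min_{D\in\cV_j}\frac{1+v_D}{\mu_D},\qquad g=\psi_1+\psi_2+\psi_3-1,\\
\Box=\{u\in\RR^2\mid g(u)\geq0\text{ and }1+v_D(u)\geq 0\text{ for all }D\in\cH\}.
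\end{gather*}

\begin{proposition}\label{prop:dh}
The moment polytope is $\Box$, and the Duistermaat-Heckman measure on it is
$g\,dx\,dy$.
\end{proposition}

\begin{proof}
Let $z$ be a coordinate with zero $P$, and write $\tau=f\cdot(z\partial_z)^k$.
Then $s=\chi^uf\,\omega_z^{-k}$ and $\ord_Pf=\ord_P\tau-k$. If $D$ is horizontal
or lies over $P$, Lemma~\ref{lem:log}(ii) gives
\[\ord_Ds=k+v_D(u)+\mu_D(\ord_P\tau-k).\]
So $s$ is regular on $X$ if and only if $1+v_D(u/k)\geq0$ for all $D\in\cH$ and
\begin{equation}\label{eq:regular}
\ord_{P_j}\tau\geq k-k\psi_j(u/k)\qquad\text{for }j=1,2,3 .
\end{equation}
As $-kK_Y$ has degree $2k$, the solutions $\tau$ of \eqref{eq:regular} form a
space of dimension
\[\max\Big\{0,\;1-k+\sum_j\lfloor k\psi_j(u/k)\rfloor\Big\}.\]
Thus $d_k(u)=0$ if $u/k\notin\Box$, and $|d_k(u)-kg(u/k)|\leq2$ if $u/k\in\Box$.
The limit measure is therefore $g\,dx\,dy$ on $\Box$. It is non-zero and $g$ is
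concave, so its support is all of $\Box$.
\end{proof}

\begin{example}[Threefold 2.29, continued]
The divisor $E$ of Example~\ref{ex:229} turns the equation of the quadric into
the relation $T_1T_2T_E^2+T_3T_4+T_5^2$. Going through its variables from left
to right, we find
\[g=\min\{1+x,\,1,\,\tfrac{1+x}2\}+\min\{1+y,\,1\}+\tfrac{1-x-y}{2}-1 .\]
\end{example}

\subsection*{The Futaki character}
A one-parameter subgroup $\lambda$ of $T$ acts on $H^0(X,-kK_X)$ by
push-forward, with weight $-\langle u,\lambda\rangle$ on sections of character
$u$. Expand the dimension of this space as $a_0k^3+a_1k^2+\cdots$ and the total
weight as $b_0k^4+b_1k^3+\cdots$. Donaldson's definition \cite{Don02}, in the
normalization of \cite{Sue14}, reads
\[\langle F(X),\lambda\rangle=2(a_1b_0-a_0b_1)/a_0 .\]
If $X$ is K\"ahler-Einstein, then $F(X)=0$ \cite{Fut83,Don02}.

\begin{proposition}\label{prop:futaki}
We have $F(X)=\int_\Box(x,y)\,g\,dx\,dy$.
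\end{proposition}

\begin{proof}
Let $c$ be the equivariant first Chern class of $X$. By Kodaira vanishing and
equivariant Riemann-Roch, the dimension and the total weight are the integrals
of the terms of degree $3$ and $4$ in
$e^{kc}\,\mathrm{td}(X)=e^{kc}(1+\frac c2+\cdots)$. This gives
$a_1=\frac32a_0$ and $b_1=2b_0$, so $\langle F(X),\lambda\rangle=-b_0$. By
Proposition~\ref{prop:dh} we have
$b_0=-\int_\Box\langle u,\lambda\rangle\,g\,dx\,dy$.
\end{proof}

\subsection*{K\"ahler-Einstein metrics}
We use Tian's criterion \cite{Tia87} together with Demailly's formula for the
$\alpha$-invariant \cite{Dem08}. By that formula, the hypothesis below says that
$\alpha_G(X)\geq1$.

\begin{theorem}[Tian, Demailly]\label{thm:tian}
Let $G$ be a compact group of automorphisms of a Fano manifold $X$. Suppose that
for every $k>0$, every non-zero $G$-stable subspace
$\Sigma\subset H^0(X,-kK_X)$ and every prime divisor $E$ on a smooth birational
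model $\pi:X'\to X$, there is a non-zero $s\in\Sigma$ with
\[\ord_E(\pi^*\divi s)\leq k\,(1+\ord_EK_{X'/X}).\]
Then $X$ admits a K\"ahler-Einstein metric.
\end{theorem}

\begin{proposition}\label{prop:ke}
Suppose that each $\cV_j$ contains a divisor with $\mu_D\geq2$. Suppose also
that some automorphism $\gamma$ of $X$ of finite order normalizes $T$ and fixes
no non-trivial character. Then $X$ admits a K\"ahler-Einstein metric.
\end{proposition}

\begin{proof}
Let $G$ be the compact group generated by $\gamma$ and $(S^1)^2\subset T$, and
let $\Sigma$ and $E$ be as in Theorem~\ref{thm:tian}. Choose a $T$-eigenvector
$s\in\Sigma$. With $\ell$ the order of $\gamma$ and $n=k\ell$, put
\[\sigma=s\cdot\gamma s\cdots\gamma^{\ell-1}s\in H^0(X,-nK_X).\]
This is an eigenvector whose character is fixed by $\gamma$. Hence
$\sigma=\theta^n\tau$.

Since $\psi_j(0)\leq\frac12$, condition \eqref{eq:regular} shows that $\tau$ is
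regular and vanishes to order at least $n/2$ at each $P_j$. It has $2n$ zeros in
total, and every point of $Y$ is different from two of the $P_j$. So no zero has
multiplicity above $n$. List the zeros as $R_1,\dots,R_{2n}$, with equal points
next to each other. Then $R_i\neq R_{n+i}$ for $1\leq i\leq n$, so there is a
coordinate $\zeta_i$ with zero $R_i$ and pole $R_{n+i}$. These two points are
the zeros of the vector field $\zeta_i\partial_{\zeta_i}$. Up to a constant
factor we get $\tau=\prod_i\zeta_i\partial_{\zeta_i}$, that is,
\[\sigma^{-1}=\omega_{\zeta_1}\cdots\omega_{\zeta_n}.\]
The divisor of the pluricanonical form $\sigma^{-1}$ on $X'$ is
$nK_{X'/X}-\pi^*\divi\sigma$. By Lemma~\ref{lem:log}(i) its coefficients are at
least $-n$. Hence $\ord_E(\pi^*\divi\sigma)\leq n\,(1+\ord_EK_{X'/X})$, and one
of the $\ell$ factors $\gamma^is\in\Sigma$ satisfies the inequality of
Theorem~\ref{thm:tian}.
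\end{proof}

\section{Proof by tables}\label{sec:tables}
We now prove Theorem~\ref{thm:main}.

\subsection*{Six threefolds}
Each row of Table~\ref{tab:bases} describes a smooth threefold $V$ with sections
$z_i$ and a relation $n_1+n_2+n_3=0$ between three monomials. In rows I--III the
relation is the equation of $V$. In rows IV--VI it defines the one section $z_i$
which is not a homogeneous coordinate.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lllll}
\toprule
&$V$&coordinates&$n_1+n_2+n_3$&$\chi_1,\ \chi_2$\\
\midrule
I&$Q\subset\PP^4$&$(z_1:\dots:z_5)$&$z_1z_2+z_3z_4+z_5^2$&$z_1/z_5,\ z_3/z_5$\\
II&2.32&$(z_1:z_3:z_5),(z_2:z_4:z_6)$&$z_1z_2+z_3z_4+z_5z_6$&$z_1/z_5,\ z_3/z_5$\\
III&2.24&$(z_1:z_3:z_5),(z_2:z_4:z_6)$&$z_1z_2^2+z_3z_4^2+z_5z_6^2$&$z_6/z_2,\ z_6/z_4$\\
IV&$\PP^1\times\PP^2$&$(z_1:z_3),(z_2:z_4:z_6)$&$z_1z_2^2+z_3z_4^2+z_5$&$z_6/z_2,\ z_6/z_4$\\
V&$\PP^1\times\PP^2$&$(z_5:z_6),(z_1:z_2:z_4)$&$z_1z_2+z_3+z_4^2$&$z_1/z_4,\ z_6/z_5$\\
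VI&$(\PP^1)^3$&$(z_6:z_7),(z_1:z_3),(z_2:z_4)$&$z_1z_2+z_3z_4+z_5$&$z_1/z_3,\ z_7/z_6$\\
\bottomrule
\end{tabular}
\medskip
\caption{The six threefolds.}\label{tab:bases}
\end{table}

The functions $\chi_1,\chi_2$ and $w=(n_1:n_2:n_3)$ identify the open set
$\{\prod z_i\neq0\}$ with $U$. Indeed, after dehomogenizing four variables
remain. Two of them are given by $\chi_1,\chi_2$, and the ratios of the $n_j$
are linear in the other two. The action of $T$ rescales the $z_i$ and leaves
the $n_j$ unchanged, so it extends to $V$.

The boundary divisors are the $D_i=\{z_i=0\}$. They are prime because the sum
of any two of the $n_j$ is irreducible. The form $v_{D_i}(u)$ is the exponent of
$z_i$ in $\chi^u$. If $z_i$ occurs in $n_j$, then $D_i$ lies over $P_j$ and
$\mu_{D_i}$ is its exponent there. Otherwise $n_1/n_3$ is non-constant on $D_i$,
so $D_i$ is horizontal. In particular $V$ is trinomial.

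\subsection*{Twelve centers}
Table~\ref{tab:centers} lists invariant points and smooth curves in
$V\setminus U$, together with the orders to which $z_1,z_2,\dots$ vanish along
them. Each center is the common zero set of the $z_i$ of positive order. At a
general point of the center, two of these $z_i$ (three for $p,p'$) are normal
coordinates. If one more vanishes, its order is read off from the relation.

\begin{table}[htbp]
\centering\small
\begin{tabular}{llllccc}
\toprule
&\multicolumn{2}{l}{center}&orders of the $z_i$&$E$ lies in&$\mu_E$&$v_E$\\
\midrule
I&$p$&point&$(1,1,0,2,1)$&$\cH$&0&$-y$\\
&$p'$&point&$(1,1,2,0,1)$&$\cH$&0&$y$\\
&$C$&conic through $p,p'$&$(1,1,0,0,0)$&$\cV_1$&2&$x$\\
&$C'$&conic&$(0,0,1,1,0)$&$\cV_2$&2&$y$\\
&$L$&line through $p$&$(0,1,0,1,1)$&$\cV_3$&1&$-x-y$\\
&$L'$&line&$(1,0,1,0,1)$&$\cV_3$&1&$0$\\
II&$\Phi$&bidegree $(0,1)$&$(1,0,0,1,1,0)$&$\cH$&0&$-y$\\
&$\Phi'$&bidegree $(1,0)$&$(0,1,1,0,0,1)$&$\cH$&0&$y$\\
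IV&$B$&bidegree $(2,1)$&$(0,0,0,0,1,1)$&$\cV_3$&1&$x+y$\\
&$B'$&bidegree $(1,0)$&$(0,1,0,1,2,0)$&$\cH$&0&$-x-y$\\
V&$\Gamma$&conic in $\{\mathrm{pt}\}\times\PP^2$&$(0,0,1,0,1,0)$&$\cV_2$&1&$-y$\\
VI&$\Delta$&tridegree $(0,1,1)$&$(0,0,0,0,1,1,0)$&$\cV_3$&1&$-y$\\
\bottomrule
\end{tabular}
\medskip
\caption{The centers. Each primed center is disjoint from its unprimed partner.}
\label{tab:centers}
\end{table}

The exceptional divisor $E$ over a center has as its valuation the order of
vanishing along that center. This gives $v_E$ and the orders of the $n_j$. If
the order of $n_j$ exceeds the other two by $\mu>0$, then $E\in\cV_j$ and
$\mu_E=\mu$. For $p,p',\Phi,\Phi',B'$ the three orders are equal. There the
leading forms of $n_1$ and $n_3$ in the normal coordinates are not proportional,
so $n_1/n_3$ is non-constant on $E$, and $E$ is horizontal.

\subsection*{The torus actions}
For each row of Table~\ref{tab:measures}, let $X$ be obtained from $V$ by blowing
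up the listed points and then the strict transforms of the listed curves. The
action of $T$ lifts to $X$. The boundary divisors of $X$ are those of $V$ and
the exceptional ones, with the data found above, since these depend only on the
valuations. So $X$ is trinomial.

\begin{table}[htbp]
\centering\small
\begin{tabular}{lllll}
\toprule
No.&$V$&centers&$2g$&inequalities from $\cH$\\
\midrule
$Q$&I&&$q$&\\
2.30&I&$p$&$q$&$y\leq1$\\
3.19&I&$p,p'$&$q$&$|y|\leq1$\\
2.29&I&$C$&$q-(1-|x|)_+$&\\
3.18&I&$p,C$&$q-(1-|x|)_+$&$y\leq1$\\
4.4&I&$p,p',C$&$q-(1-|x|)_+$&$|y|\leq1$\\
3.10&I&$C,C'$&$q-(1-|x|)_+-(1-|y|)_+$&\\
2.31&I&$L$&$q-(x+y-1)_+$&\\
3.23&I&$p,L$&$q-(x+y-1)_+$&$y\leq1$\\
3.20&I&$L,L'$&$q-(|x+y|-1)_+$&\\
\midrule
2.32&II&&$h$&\\
3.24&II&$\Phi$&$h$&$y\leq1$\\
4.7&II&$\Phi,\Phi'$&$h$&$|y|\leq1$\\
\midrule
2.24&III&&$e-(1-x-y)_+$&\\
3.21&IV&$B$&$e-2(-x-y)_+$&$x+y\geq-1$\\
4.5&IV&$B,B'$&$e-2(-x-y)_+$&$|x+y|\leq1$\\
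\midrule
3.22&V&$\Gamma$&$3-|x|-2y_+$&$|y|\leq1$\\
4.8&VI&$\Delta$&$4-2|x|-2y_+$&$|y|\leq1$\\
\bottomrule
\end{tabular}
\medskip
\caption{The moment polytope is cut out by $g\geq0$ and the last column, and
carries the measure $g\,dx\,dy$. Here $t_+=\max\{t,0\}$, $q=3-|x|-|y|$,
$h=4-|x|-|y|-|x+y|$ and $e=4-(1+x)_+-(1+y)_+$.}\label{tab:measures}
\end{table}

The line through $p$ and $p'$ does not lie on $Q$. So these are the very
constructions by which the Fano threefolds are listed in \cite{MM81}, except for
three which are described there starting from $\PP^3$. Projection from $p$
identifies the blow-up of $Q$ in $p$ with the blow-up of $\PP^3$ in a conic,
which is 2.30. It turns $C$ into a line disjoint from this conic, and blowing up
such a line gives 3.18. It turns $L$ into the exceptional fiber over a point of
the conic. Blowing up this fiber has the same result as blowing up $\PP^3$ first
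in the point and then in the strict transform of the conic, for both are the
blow-up of the product of the two ideals. This is 3.23.

\subsection*{Cox rings and measures}
By Proposition~\ref{prop:cox}, the relation of $\Cox(X)$ arises from
$n_1+n_2+n_3$ by multiplying $n_j$ with $T_E^{\mu_E}$ for each exceptional
divisor $E\in\cV_j$. The horizontal divisors give variables $S_i$ which do not
occur in the relation. Up to the numbering of the variables, these are the rings
in Theorem~\ref{thm:main}.

Tables~\ref{tab:bases} and~\ref{tab:centers} show that $\psi_j$ is the minimum of
the following entries. An entry in brackets is present when the indicated center
is blown up.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l|l|l}
&\psi_1&\psi_2&\psi_3\\ \hline
\text{I}&1+x,\ 1,\ [\frac{1+x}2]_C&1+y,\ 1,\ [\frac{1+y}2]_{C'}&
 \frac{1-x-y}2,\ [1-x-y]_L,\ [1]_{L'}\\
\text{II}&1+x,\ 1&1+y,\ 1&1-x-y,\ 1\\
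\text{III}&1,\ \frac{1-x}2&1,\ \frac{1-y}2&1,\ \frac{1+x+y}2\\
\text{IV}&1,\ \frac{1-x}2&1,\ \frac{1-y}2&1,\ [1+x+y]_B\\
\text{V}&1+x,\ 1&1,\ [1-y]_\Gamma&\frac{1-x}2\\
\text{VI}&1+x,\ 1&1-x,\ 1&1,\ [1-y]_\Delta
\end{array}
\]
Adding up gives the functions $g=\psi_1+\psi_2+\psi_3-1$ of
Table~\ref{tab:measures}. By Proposition~\ref{prop:dh} that table describes the
moment polytopes and their measures. They are the ones drawn in
\cite[Section~5]{Sue14}.

\subsection*{Futaki characters}
By Proposition~\ref{prop:futaki}, every linear symmetry of the measure fixes
$F(X)$. For $Q$, 2.29, 2.32, 3.10, 3.19, 3.20, 4.4 and 4.7 the map $u\mapsto-u$
is a symmetry. For 2.24 the map $(x,y)\mapsto(y,-x-y)$ is one. So $F(X)=0$ in
these nine cases.

In eight further cases the measure is invariant under a reflection preserving
the linear form $s=y$ or $s=x+y$. Then $F(X)$ is the point on the axis of the
reflection at which $s$ takes the value $\int sA(s)\,ds$. Here $A(s)=\int g\,dx$
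is taken over the slice of $\Box$ at level $s$, and is the area of a triangle or
a trapezoid.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llllr}
\toprule
No.&reflection&$s$&$A(s)$&$\int sA\,ds$\\
\midrule
2.30&$(-x,y)$&$y$&$\frac12(3-|s|)^2$ on $[-3,1]$&$-2$\\
3.18&$(-x,y)$&$y$&$\frac12(3-|s|)^2-\frac12$ on $[-2,1]$&$-\frac78$\\
3.22&$(-x,y)$&$y$&$\frac12(3-2s_+)^2$ on $[-1,1]$&$-\frac32$\\
4.8&$(-x,y)$&$y$&$(2-s_+)^2$ on $[-1,1]$&$-\frac{13}{12}$\\
3.24&$(-x-y,y)$&$y$&$4-2|s|$ on $[-2,1]$&$-\frac43$\\
2.31&$(y,x)$&$x+y$&$\frac14(9-s^2)$ on $[-3,1]$, \ $4-2s$ on $[1,2]$&$-\frac83$\\
3.21&$(y,x)$&$x+y$&$(2+s)^2$ on $[-1,0]$, \ $4-2s$ on $[0,2]$&$\frac74$\\
4.5&$(y,x)$&$x+y$&$(2+s)^2$ on $[-1,0]$, \ $4-2s$ on $[0,1]$&$\frac5{12}$\\
\bottomrule
\end{tabular}
\end{center}
This gives the values in Theorem~\ref{thm:main}.

The measure of the last case, 3.23, is that of 2.31 with the slices $y=2-t$,
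$0\leq t\leq1$, removed. On such a slice the graph of $g$ is a trapezoid of
height $t$, with corners at $x=-1-t,\ t-1,\ 0,\ t$. So $\int g\,dx=t+t^2/2$ and
$\int xg\,dx=-t/2$, and therefore
\[F(X)=\big(-\tfrac43,-\tfrac43\big)
-\int_0^1\Big(-\tfrac t2,\ (2-t)\big(t+\tfrac{t^2}2\big)\Big)\,dt
=\big(-\tfrac{13}{12},-\tfrac{53}{24}\big).\]

\subsection*{K\"ahler-Einstein metrics}
The nine threefolds with $F(X)\neq0$ have no K\"ahler-Einstein metric. On $Q$
and on 2.32 the compact groups $SO(5)$ and $SU(3)$ act transitively. An
invariant linear system then has no base points, so Theorem~\ref{thm:tian}
applies. For 2.24 and 3.10 each monomial of the Cox relation contains a square,
and we apply Proposition~\ref{prop:ke}. For 2.24 let $\gamma$ permute the pairs
$(z_1,z_2)$, $(z_3,z_4)$, $(z_5,z_6)$ cyclically. It acts on the character
lattice $\ZZ^2$ with order $3$, and so fixes only $0$. For 3.10 let $\gamma$
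exchange $z_1$ with $z_2$ and $z_3$ with $z_4$. It preserves $C$ and $C'$, so it
lifts to $X$, and it acts on the characters by $-1$.

Together with the appendix, this proves Theorem~\ref{thm:main}.\qed

\appendix
\section{The other members of the families}
Each unstarred family consists of a single variety, because $V$ is unique and
the configuration of centers is unique up to $\Aut(V)$. On $Q$ this follows from
Witt's theorem, applied to the linear span of the centers. On the flag variety
2.32 the centers correspond to a point of $\PP^2$, or to a point and a line not
containing it. In $\PP^1\times\PP^2$ a curve of bidegree $(2,1)$ is the graph of
a double cover of $\PP^1$ by a line, and a disjoint curve of bidegree $(1,0)$
corresponds to a point off that line. All smooth plane conics are projectively
equivalent. A curve of tridegree $(0,1,1)$ is the graph of an isomorphism inside
some $\{\mathrm{pt}\}\times\PP^1\times\PP^1$.

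Now let $T$ act effectively on a member $X$ of a starred family. Being connected,
$T$ acts trivially on $\Pic X$, so the contractions of $X$ are equivariant.

For 3.10, the torus acts on $Q$ and preserves both conics. It is a maximal torus
of $\Aut(Q)=SO_5(\CC)$, so we may assume that it is the torus of row~I. The five
coordinates have distinct weights, and hence the conics span coordinate planes.
The only smooth conics cut out by such planes are $C$ and $C'$.

For 2.24, write $X=\{z_1q_1+z_3q_2+z_5q_3=0\}\subset\PP^2\times\PP^2$ with
quadratic forms $q_i$ in $z_2,z_4,z_6$. At a common zero of the $q_i$, a linear
relation between their differentials would give a singular point of $X$. So
there is no common zero, and every line in the first factor occurs as a fiber
over the second. An element of $T$ acting trivially on the second factor
preserves all these lines, and is therefore trivial. So we may assume that $T$
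is the diagonal torus of the second factor. The span of the $q_i$ is $T$-stable,
hence spanned by monomials. Having no common zero, these are
$z_2^2,z_4^2,z_6^2$. Thus $X$ is the threefold of row~III.

\end{document}
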